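\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erf}{erf}

\title{Invisible Fixed Points without Escaping Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If no critical value of a polynomial escapes to infinity, then every repelling periodic point is the landing point of a periodic ray. Benini and Rempe extended this theorem of Douady to entire functions with bounded postsingular set, and asked whether it is enough that the singular orbits do not escape. We show that it is not. Specifically, we construct maps $A+B\erf(z)$ whose two singular values do not escape, and which have a repelling fixed point where no periodic ray lands.

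These maps occur as limits of rational wakes whose rotation numbers tend to an irrational number. One step of the proof adapts the leashes that Smith used to study curve attractors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The combinatorial theory of polynomial dynamics rests on the fact that periodic points can be reached from infinity along periodic curves. Let $f$ be a nonlinear entire function. Its \emph{singular set} is the closure of the set of critical and asymptotic values, and its \emph{postsingular set} is the closure of the union of the singular orbits. A point \emph{escapes} if its orbit tends to $\infty$. A \emph{periodic ray} is an injective curve $\gamma\colon\R\to\C$ such that, for some $q\geq1$,
\begin{equation}\label{periodic}
f^q(\gamma(t))=\gamma(t+1)\quad\text{for all }t,\qquad \lim_{t\to+\infty}\gamma(t)=\infty .
\end{equation}
It \emph{lands} at $z$ if $\gamma(t)\to z$ as $t\to-\infty$. As in \cite{BF20}, a repelling periodic point at which no periodic ray lands is called \emph{rationally invisible}.

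Douady's landing theorem says that a polynomial with no escaping critical value has no rationally invisible point (see \cite[Theorem 18.11]{Mil06} and \cite{EL89}). The hypothesis cannot be dropped. When a critical value escapes, the rays at a repelling fixed point may have an irrational rotation number \cite{GM93,LP96}.

Transcendental functions of finite order with bounded singular set also have rays \cite{RRRS11}. But an orbit can now be unbounded without escaping, so Douady's hypothesis has a strong and a weak form. The strong form asks for a bounded postsingular set. Under this assumption the theorem was proved by Benini and Rempe \cite{BR20}, after earlier cases in \cite{SZ03b,Mih10,BL14}. In their discussion of unbounded postsingular sets, they raise the question of whether the weak form suffices. For functions of finite order it reads as follows.

\begin{question}\label{question}
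Let $f$ be a transcendental entire function of finite order with bounded singular set, and suppose that no singular value escapes. Is every repelling periodic point of $f$ the landing point of a periodic ray?
\end{question}

Informally, the question is whether a singular orbit that keeps coming back can do the same damage as one that escapes. For exponential maps with nonescaping singular value, Rempe \cite{Rem06} proved that at most one cycle is rationally invisible, and he conjectured that none is. Benini and Fagella \cite{BF20} bounded the number of rationally invisible cycles by the number of singular values, assuming that periodic rays land. To our knowledge, no example was known with finitely many singular values, none of which escapes.

\subsection{Main Results}

We answer Question \ref{question} in the negative. The examples belong to the family
\[
z\mapsto A+B\erf(z),\qquad \erf(z)=\frac{2}{\sqrt\pi}\int_0^ze^{-u^2}\,du .
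\]
These maps have order two and no critical points. Their only singular values are the asymptotic values $A\pm B$. Outside the exponential family, no transcendental entire function has fewer.

\begin{thm}\label{mainthm}
There is a map $f(z)=A+B\erf(z)$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2em]
\item Neither singular value escapes. The orbit of each is unbounded and accumulates at the other.
\item All periodic points are repelling, and the Julia set is $\C$.
\item There is a fixed point $a$ at which no periodic ray lands.
\end{enumerate}
Moreover, $|f'(a)|$ can be taken arbitrarily large.
\end{thm}

Our terminology and our leashing step draw on Smith's work on curve attractors \cite{Smi24}. He marks a fixed point of a rational map with three postcritical points, so that the Thurston pullback map is a lift of the inverse branch at that point. He then follows horoballs at the cusps under this branch. Each horoball is tied to the fixed point by a ``leash'', which contraction pulls tight.

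We study analogous objects for the inverse branch $\psi$ of $f$ that fixes $a$, and the proof has two parts. The first concerns horoballs, which here are the logarithmic tracts over the two asymptotic values. We begin with maps whose singular values both escape, with itineraries that code an irrational rotation. The images under $\psi^m$ of the horoball over one singular value then pass arbitrarily close to the other singular value. A small change of parameter moves that value into one of these images. Its orbit now returns once before escaping, and we show that the rotation survives. Letting the two singular values take turns gives a limit in which neither escapes.

The second part is a leashing argument. It shows that each of these maps can be perturbed so that a cycle of rays of very large period lands at $a$. A periodic ray landing at $a$ would persist under the perturbation, and this is impossible. We therefore also learn where the examples lie in parameter space.

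\begin{thm}\label{mainthm2}
For every irrational $\theta\in(0,1/2)$ there are uncountably many maps as in Theorem \ref{mainthm} with the following further property. Given any neighborhood of $(A,B)$, if the reduced fraction $p/q$ is close enough to $\theta$, then for some parameter in that neighborhood a cycle of $q$ periodic rays lands at the continuation of $a$, with rotation number $-p/q$.
\end{thm}

Nonescaping parameters of this kind are the analog, in our family, of the ``ghost limbs'' discussed in \cite{BF20}.

Several of our tools have precedents for exponential maps. The construction of tails follows Schleicher and Zimmer \cite{SZ03a}. In \cite{SZ03b} they cut the plane along the ray through an escaping singular value and use hyperbolic contraction to decide where periodic rays land. Rays that pass close to an asymptotic value and acquire long folds under pullback underlie the nonlanding rays of \cite{DJ02,Rem07}. The new step is to place each singular value in a fold made by the other, while keeping control of the combinatorics.

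\subsection{Outline of Paper}

Section \ref{prelim} introduces the family, its tails, and their symbolic description. Section \ref{pullback} defines the branch $\psi$ and a class of escaping parameters for which we control it. Section \ref{mainsec} contains the horoball and leashing arguments and the proofs of both theorems. Section \ref{discussion} collects some remarks and questions.

\section{Preliminaries}\label{prelim}

\subsection{Notations and Conventions}

The letter $\e$ stands for $+1$ or $-1$, written $+$ or $-$ in indices. We use the four disjoint sectors
\[
V_\e=\{|\arg(\e z)|<\pi/8\},\qquad V_{\e i}=\{|\arg(z/\e i)|<\pi/3\}.
\]
Unless called compact, an \emph{arc} is an injective curve that starts at a point of $\C$ and tends to $\infty$. ``Far out'' means outside some bounded set. One arc \emph{ends along} another if they coincide far out. Disjoint arcs have a counterclockwise cyclic order at infinity, which restricts to a linear order on the arcs that end in a given sector.

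We need Rouch\'e's theorem in two variables \cite[\S10]{Chi89}. Suppose that $\Theta$ and $\Theta'$ are holomorphic maps to $\C^2$, defined near a closed ball $U\subset\C^2$, and that $|\Theta'-\Theta|<|\Theta|$ on $\partial U$. Then both have finitely many zeros in $U$, and if $\Theta$ has one, so does $\Theta'$.

\subsection{The Family}

It is convenient to rotate the plane and work with the odd function
\[
E(z)=\erf(-iz)=-\frac{2i}{\sqrt\pi}\int_0^ze^{u^2}\,du .
\]
It maps the imaginary axis onto $(-1,1)$ and the positive real axis onto the negative imaginary axis. As $z\to\infty$ with $\e\Im z\geq0$, we have \cite[\S7.12]{DLMF}
\begin{equation}\label{asymptotics}
E(z)=\e-\frac{ie^{z^2}}{\sqrt\pi\,z}\bigl(1+O(z^{-2})\bigr).
\end{equation}
In particular $E'(z)/E(z)\sim2z$ as $E(z)\to\infty$.

It is classical \cite{Nev32} that $E^{-1}$ has exactly four singularities, all logarithmic: one over each of $\pm1$ and two over $\infty$. Thus $E$ is a covering over $\C\setminus\{\pm1\}$. The preimage of a small disk $D(\e,\rho)$ consists of components that are mapped conformally and one further component $H_\e$, which is a universal cover of the punctured disk. We call $H_\e$ a \emph{horoball}. Using \eqref{asymptotics}, fix $\rho$ so small that $H_\e\subset V_{\e i}$.

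Far out in $V_+$ we have $\log(iE(z))=z^2-\log(\sqrt\pi z)+o(1)$. Inverting this gives a branch $\ell$ of $E^{-1}$, defined far out in the sector $|\arg(iw)|<3\pi/4$ and positive on the negative imaginary axis, with
\begin{equation}\label{ell}
\ell(w)=\sqrt{\log|w|}+o(1),\qquad \ell'(w)=o(1/|w|).
\end{equation}

Let $T$ be a large constant, and put
\[
\calP=\{v=(v_+,v_-)\in\C^2:\ |v_+-T|<1,\ |v_-+T|<1\}.
\]
For $v\in\calP$ define
\[
f_v=A+BE,\qquad A=\frac{v_++v_-}{2},\quad B=\frac{v_+-v_-}{2}.
\]
The singular values of $f_v$ are $v_+$ and $v_-$, and $z\mapsto-iz$ conjugates $f_v$ to a map of the form in Theorem \ref{mainthm}. We omit $v$ from the notation when it is clear.

Let $\ell_0$ be the branch of $E^{-1}$ on $\C\setminus((-\infty,-1]\cup[1,\infty))$ that fixes $0$. It is odd and agrees with $\ell$ far out in the lower half-plane. The map $\chi(w)=\ell_0((w-A)/B)$ sends the unit disk into a disk of radius $O(1/T)$ about $0$, with derivative $O(1/T)$. Its fixed point $a=a_v$ depends holomorphically on $v$ and is repelling for $f_v$. As $T\to\infty$ we have $|f_v'(a)|\sim2T/\sqrt\pi$.

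Near infinity we use the two inverse branches
\[
L_\e(w)=\e\,\ell\Bigl(\e\,\frac{w-A}{B}\Bigr),\qquad w\in\Sigma_\e=\{|w|>T^2,\ |\arg(\e iw)|<2\pi/3\}.
\]
Far out, $\Sigma_\e$ contains the sectors $V_{-\e}$, $V_{-\e i}$, $V_\e$, in this counterclockwise order. Put $F(t)=Te^{t^2}$. By \eqref{ell} we can fix $T$ so large that, for all $v\in\calP$, we have $L_\e(\Sigma_\e)\subset V_\e$, $|L_\e'|\leq1/2$, and
\begin{equation}\label{step}
|L_\e(w)-\e t|\leq\tfrac1{10}\quad\text{if } t\geq T,\ w\in\Sigma_\e,\ \tfrac13F(t)\leq|w|\leq3F(t).
\end{equation}

\subsection{Tails and Periodic Curves}

Let $s=(s_0,s_1,\dots)\in\{\pm1\}^{\mathbb N}$ and $t\geq T$. Let $\Delta_j$ be the closed disk of radius $1/10$ about $s_jF^j(t)$. By \eqref{step}, $L_{s_j}$ maps $\Delta_{j+1}$ into $\Delta_j$, with Lipschitz constant $1/2$. So the nested sets $L_{s_0}\circ\dots\circ L_{s_{j-1}}(\Delta_j)$ shrink to a point $g_s(t)=g_s^v(t)$. This point is continuous in $(v,s,t)$ and holomorphic in $v$. Writing $\sigma$ for the shift, we have
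\begin{equation}\label{tails}
g_s(t)=L_{s_0}\bigl(g_{\sigma s}(F(t))\bigr),\qquad |g_s(t)-s_0t|\leq\tfrac1{10}.
\end{equation}
Since $F^j(t')-F^j(t)\to\infty$ for $t'>t$, each $g_s$ is an arc.

The \emph{sign sequence} of a point $z$ is the sequence of signs of $\Re f^j(z)$. Points of $g_s$ have sign sequence $s$. We will often prove that two curves are disjoint by comparing sign sequences.

A \emph{periodic curve} of period $q$ is a curve satisfying \eqref{periodic}, injective or not. Its images $f^j\circ\gamma$ all tend to $\infty$. Since $f$ is bounded on the imaginary axis, each of them eventually stays on one side of that axis. So the sign sequence of any point of $\gamma$ is eventually periodic, with period dividing $q$.

The next lemma is standard; compare \cite{GM93,Rem09}.

\begin{lem}\label{stable}
If a periodic curve of period $q$ lands at $a_{v^0}$, then for all $v$ near $v^0$ a periodic curve of $f_v$ of period $q$ lands at $a_v$.
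\end{lem}

\begin{proof}
Call the curve $\gamma$. If $t_0$ is large, then the points $z_j=f_{v^0}^j(\gamma(t))$ are uniformly large for $t\geq t_0$ and $j\geq0$. The branch of $E^{-1}$ taking $E(z_j)$ to $z_j$ is defined on the disk of radius $|E(z_j)|/2$ about $E(z_j)$, and its derivative there is $o(1/|E(z_j)|)$. Hence, for $v$ near $v^0$, a branch of $f_v^{-1}$ maps $\overline D(z_{j+1},1)$ into $\overline D(z_j,1)$ with Lipschitz constant $1/2$. The nested images of these disks define a point $\gamma^v(t)$. It is continuous in $(v,t)$, equals $\gamma(t)$ at $v^0$, and satisfies \eqref{periodic} for $t\geq t_0$.

Choose an integer $k\geq1$ so that, for $t\leq t_0-k+1$, the point $\gamma(t)$ lies in the unit disk and $\gamma(t-1)=\chi^q(\gamma(t))$. Since $f$ has no critical points, lifts of compact paths persist under small perturbations. So for $v$ near $v^0$ the curve $\gamma^v$ extends by lifting to $[t_0-k,\infty)$. It maps $[t_0-k,t_0-k+1]$ into the unit disk, and $\gamma^v(t_0-k)=\chi^q(\gamma^v(t_0-k+1))$. Repeated application of $\chi^q$ completes it to a periodic curve landing at $a_v$.
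\end{proof}

\subsection{Addresses and Rotations}

An \emph{address} is either an infinite sequence of signs, or a finite sequence $(d_0,\dots,d_k)$ of signs followed by a last entry $d_k=\pm i$, where $d_k=-id_{k-1}$ if $k\geq1$. An arc $\gamma$ \emph{has address $d$} if, for each index $j$, the curve $f^j\circ\gamma$ tends to $\infty$ in $V_{d_j}$ and, when $d_j$ is real, eventually equals $L_{d_j}\circ f^{j+1}\circ\gamma$. For example, $g_s$ has address $s$.

Addresses with the same first entry are ordered lexicographically by the quotients $d_1/d_0,\ d_2/d_1,\dots$, with the convention $-1\prec-i\prec1$. Arranging first entries in the cyclic order $1,i,-1,-i$ then gives a cyclic order on all addresses.

\begin{lem}\label{order}
Disjoint arcs with distinct addresses are ordered at infinity as their addresses are.
\end{lem}

\begin{proof}
It suffices to compare two arcs with the same first entry. Let $k\geq1$ be the first index at which their addresses differ, and let $\e$ be the common entry before it. The $k$th images of the arcs end in two of the sectors $V_{-\e}$, $V_{-\e i}$, $V_\e$. These correspond to the quotients $-1$, $-i$, $1$, and they occur in this order in $\Sigma_\e$. The conformal maps $L_\pm$ preserve counterclockwise order, so the claim follows by pulling back $k$ times.
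\end{proof}

Now let $0<\theta<1/2$, and let $x_+,x_-$ divide $\R/\Z$ into two intervals of length greater than $\theta$. With intervals taken counterclockwise, put
\[
J_\e=[x_{-\e},x_\e],\qquad I_\e=J_\e+\theta,\qquad b_\e=x_\e+\theta,\qquad I_{\e i}=\{b_\e\}.
\]
The sets $I_1,I_i,I_{-1},I_{-i}$ follow one another around the circle. The point $x_\e$ is interior to $I_\e$, and $b_{-\e}$ is interior to $J_\e$. The interval $J_\e$ consists of the consecutive pieces
\begin{equation}\label{pieces}
J_\e\cap I_{-\e},\qquad I_{-\e i},\qquad J_\e\cap I_\e .
\end{equation}

An address $d$ \emph{codes} a point $y\in\R/\Z$ if $y-j\theta\in I_{d_j}$ for all indices $j$. Every $y$ has a preferred code $c(y)$: record the intervals $I_\pm$ visited by $y,y-\theta,\dots$, and stop with the entry $\e i$ if the orbit hits $b_\e$. Each real entry of $c(y)$ is locally constant as a function of $(\theta,x_+,x_-,y)$.

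\begin{lem}\label{coding}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2em]
\item If two distinct addresses with first entry $\e$ code distinct points, then they are ordered as these points are in $I_\e$. Hence three distinct addresses that code distinct points have the cyclic order of those points.
\item If $\theta$ is irrational, then an address codes at most one point. In particular, no infinite code is eventually periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $d$ and $d'$ begin with $\e$ and code $y<y'$ in $I_\e$. Then $y-\theta<y'-\theta$ in $J_\e$. If $d_1\neq d_1'$, then \eqref{pieces} gives $d_1/\e\prec d_1'/\e$. If $d_1=d_1'$, then this entry is real and $[y,y']-\theta\subset I_{d_1}$, so we can repeat the argument. This proves (i).

If $d=d'$, the same argument places every interval $[y,y']-j\theta$ inside $I_+$ or $I_-$. For irrational $\theta$ this is impossible, because some such interval has $b_+$ in its interior. This proves (ii).
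\end{proof}

\section{The Pullback Map for $(f,a)$}\label{pullback}

In this section we extend the inverse branch at $a$ to a slit plane. The slits will become very complicated during the construction, so we isolate the one property of them that we need to preserve.

\subsection{Taut Slits}

\begin{defn}
A \emph{slit pair} for $f_v$ is a pair of disjoint arcs $S_+,S_-$ avoiding $a$, where $S_\e$ starts at $v_\e$ and tends to $\infty$ in $V_\e$. The domain $D=\C\setminus(S_+\cup S_-)$ is simply connected and free of singular values. The \emph{pullback map} is the branch $\psi\colon D\to\C$ of $f^{-1}$ with $\psi(a)=a$.

The pair is \emph{taut} if, for both signs $\e$, we have $\psi=L_\e$ far out on the half-line $-\e i\R_+$.
\end{defn}

To test tautness it is enough to continue $\psi$ along two \emph{leashes}, that is, paths in $D$ that start at $a$ and end along the two halves of the imaginary axis.

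The domain $D$ has two accesses to infinity. Let $W_\e$ be a small connected neighborhood in $D$ of the access that runs counterclockwise from $S_{-\e}$ to $S_\e$. It contains the far part of $-\e i\R_+$. Since the slits end in $V_\pm$, we may assume $W_\e\subset\Sigma_\e$. For a taut pair, the identity theorem gives
\begin{equation}\label{access}
\psi=L_\e\quad\text{on }W_\e .
\end{equation}

\begin{lem}\label{entering}
Let $(S_+,S_-)$ be taut, and let $\omega$ be the lift of $S_+\setminus\{v_+\}$ under $f$ that is given by $L_-$ far out on $S_+$. Then the other end of $\omega$ tends to $\infty$ inside $H_+$.
\end{lem}

\begin{proof}
Suppose that this end does not lie in $H_+$. Then it lies in a domain that $f$ maps conformally onto a disk about $v_+$, so $\omega$ extends to a lift of all of $S_+$. This lift extends to a branch $\phi$ of $f^{-1}$ on a neighborhood $N$ of $S_+$. We may take $N$ disjoint from $S_-$, with $N\setminus S_+$ connected. Near the far points of $S_+$ we have $\phi=L_-$. On one side of $S_+$ this agrees with $\psi$, by \eqref{access}, so $\phi=\psi$ on $N\setminus S_+$. On the other side $\psi=L_+\neq L_-$, a contradiction.

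So the end lies in $H_+$. It tends to $\infty$ because $f$ omits $v_+$ on the closure of $H_+$.
\end{proof}

\subsection{Admissible Parameters}

\begin{defn}\label{admissible}
Let $s^+,s^-$ be infinite addresses. A parameter $v^0\in\calP$ is \emph{admissible} with addresses $s^\pm$ if it has a taut slit pair for which there are $n\geq0$ and $t_\pm\geq T$ such that:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2em]
\item $S_\e$ ends along $g_{s^\e}$, and $f^n$ maps $S_\e$ homeomorphically onto $g_{\sigma^ns^\e}([t_\e,\infty))$;
\item $v^0$ is an isolated zero of the holomorphic map
\[
\Theta(v)=\bigl(f_v^n(v_+)-g^v_{\sigma^ns^+}(t_+),\ \ f_v^n(v_-)-g^v_{\sigma^ns^-}(t_-)\bigr).
\]
\end{enumerate}
\end{defn}

Both singular values of an admissible parameter escape.

\begin{lem}\label{start}
Any two infinite addresses with $s_0^\e=\e$ are the addresses of an admissible parameter.
\end{lem}

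\begin{proof}
Take $n=0$ and $t_\pm=T$. By \eqref{tails}, $\Theta(v)$ differs from $v-(T,-T)$ by less than $1/5$. Rouch\'e's theorem, on the ball of radius $1/2$ about $(T,-T)$, gives an isolated zero. Put $S_\e=g_{s^\e}$. The union of the unit disk and the imaginary axis misses these slits and the half-lines $A\pm B[1,\infty)$. On this union $\psi(w)=\ell_0((w-A)/B)$, so the pair is taut.
\end{proof}

The following lemma transports slits to nearby parameters.

\begin{lem}\label{branches}
Let $v^0$ be admissible. There are a ball $U'$ about $v^0$, constants $\kappa>0$ and $M>1$, open sets $N_\e$, and branches $\phi^v_\e\colon N_\e\to\C$ of $f_v^{-n}$, holomorphic in $v\in U'$, such that for all $v\in U'$:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2em]
\item $\phi^v_\e(f_v^n(v_\e))=v_\e$, and $\phi_\e^v=L_{s^\e_0}\circ\dots\circ L_{s^\e_{n-1}}$ far out in $N_\e$;
\item $N_\e$ contains the $\kappa$-neighborhood of $g^v_{\sigma^ns^\e}([t_\e,\infty))$;
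\item $f_v^j(\phi_\e^v(N_\e))\subset\{|\Im z|<M\}$ for $0\leq j\leq n$;
\item any two arcs $S'_\e\subset\phi_\e^v(N_\e)$ that start at $v_\e$ form a taut slit pair for $f_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix two leashes for $v^0$, and then a large number $t_1$. Let $N_\e$ be the union of the half-strip $\{s_n^\e\Re z>t_1,\ |\Im z|<1\}$ and a thin neighborhood of $g^{v^0}_{\sigma^ns^\e}([t_\e,t_1+1])$. On the half-strip, define $\phi_\e^v$ by the composition in (i).

The map $f_{v^0}^n$ has no critical points and is injective on $S_\e$. It is therefore univalent near each compact subarc of $S_\e$, and so is $f_v^n$ for $v$ near $v^0$. Its inverse defines $\phi_\e^v$ on the thin neighborhood. The two definitions agree on the overlap, because $S_\e$ ends along $g_{s^\e}$. For small $U'$, properties (i)--(iii) follow from continuity and the estimates \eqref{step} and \eqref{tails}.

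The half-strip is mapped far out into $V_\e$, and the rest of $N_\e$ is mapped close to $S_\e$. So the two sets $\phi_\e^v(N_\e)$ are disjoint from each other and from the leashes, which we extend by a short segment so that they start at $a_v$. Continue the inverse branch at $a_v$ along a leash to a fixed far point. The resulting germ depends continuously on $v$, and it is $L_\e$ when $v=v^0$. Since $f$ is locally injective, it is $L_\e$ for all nearby $v$. This proves (iv).
\end{proof}

\begin{prop}\label{perturb}
Let $v^0$ be admissible with addresses $s^\pm$, and fix a neighborhood of $v^0$. If the infinite addresses $\tilde s^\pm$ agree with $s^\pm$ in sufficiently many initial entries, then this neighborhood contains an admissible parameter with addresses $\tilde s^\pm$.
\end{prop}

\begin{proof}
Choose a small closed ball $U\subset U'$ about $v^0$ in which $\Theta$ has no other zero. Let $\Theta'$ be obtained from $\Theta$ by replacing $s^\pm$ with $\tilde s^\pm$. As $\tilde s^\pm\to s^\pm$ we have $\Theta'\to\Theta$ uniformly on $U$. So $\Theta'$ has an isolated zero $v\in U$. By Lemma \ref{branches}, the arcs $\phi_\e^v(g^v_{\sigma^n\tilde s^\e}([t_\e,\infty)))$ form a taut slit pair with the required properties.
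\end{proof}

\section{The Invisible Fixed Point}\label{mainsec}

Fix an irrational $\theta\in(0,1/2)$. Call a pair $(x_+,x_-)$ \emph{generic} if it divides the circle into intervals of length greater than $\theta$ and $x_--x_+\notin\Q+\Z\theta$. Both codes $c(x_\pm)$ are then infinite. Let $X_\theta$ be the set of admissible parameters whose addresses are $c(x_+),c(x_-)$ for some generic pair. It is nonempty by Lemma \ref{start}. Our examples will lie in its closure.

\subsection{Horoballs}

The next proposition is the heart of the construction. It makes one singular orbit return, without leaving $X_\theta$.

\begin{prop}\label{return}
Let $v^0\in X_\theta$, let $\e$ be a sign, and let $\eta>0$. Every neighborhood of $v^0$ contains a parameter $v\in X_\theta$ such that
\[
|f_v^m(v_{-\e})-v_\e|<\eta\quad\text{for some } m>1/\eta .
\]
\end{prop}

\begin{proof}
Conjugation by $z\mapsto-z$ exchanges the roles of the two singular values and preserves $X_\theta$. So we may assume $\e=+$. Let $(x_+,x_-)$ be the generic pair of $v^0$. We use the notation of Definition \ref{admissible} and Lemma \ref{branches}, with $U'$ inside the given neighborhood and containing no other zero of $\Theta$.

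\smallskip
\emph{Step 1: new combinatorics.} Let $m\to\infty$ through a sequence for which $x^*=x_++m\theta$ tends to $x_-$. Until the last step, all codes refer to the pair $(x_+,x^*)$. Put
\[
s=c(x_+),\qquad u=c(x^*).
\]
The address $s$ is infinite. The orbit of $x^*$ hits $b_+$ after $m-1$ steps, so $u=(u_0,\dots,u_{m-1})$ with $u_{m-2}=-1$ and $u_{m-1}=i$. As $m\to\infty$, the addresses $s$ and $u$ agree with $s^+$ and $s^-$ in more and more initial entries.

\smallskip
\emph{Step 2: an arc in the horoball.} For $v\in U'$ and $t\geq t_+$, define
\begin{equation}\label{translated}
S^v(t)=\phi_+^v\bigl(g^v_{\sigma^ns}(t)\bigr)+\Bigl[v_+-\phi_+^v\bigl(g^v_{\sigma^ns}(t_+)\bigr)\Bigr].
\end{equation}
The translation in brackets makes this arc start at $v_+$ for every $v$. For $(v,s)=(v^0,s^+)$ the formula gives the original slit, so for nearby $(v,s)$ the arc misses $v_-$. Let $\omega^v(t)$, for $t>t_+$, be the lift of $S^v$ under $f_v$ that equals $L_-(S^v(t))$ for large $t$. It is continuous in $(v,s,t)$ and holomorphic in $v$.

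Choose $\delta>0$ so that, for $(v,s)=(v^0,s^+)$,
\begin{equation}\label{near}
|S^v(t)-v_+|<\min(\eta,\rho|B|)\quad\text{for }t_+\leq t\leq t_++\delta .
\end{equation}
By Lemma \ref{entering}, we then have $\omega^v(t_++\delta)\in H_+$. Both conditions are open. After shrinking $U'$, they hold for all $v\in U'$ and all large $m$. It follows that $\omega^v((t_+,t_++\delta])\subset H_+$, and that $\omega^v(t)\to\infty$ as $t\downarrow t_+$.

Put $R=F^{m-1-n}(t_-)$. The point $\omega^{v^0}(t_++\delta)$ stays bounded as $m\to\infty$. So for large $m$ there is a smallest $t^*\in(t_+,t_++\delta)$ with $|\omega^{v^0}(t^*)|=R$. For $t\in(t_+,t^*]$, define $\tau(t)\geq t_-$ by
\[
F^{m-1-n}(\tau(t))=|\omega^{v^0}(t)|,
\]
so that $\tau(t^*)=t_-$.

Let $U$ be the closed ball concentric with $U'$ and of half the radius. Since $H_+\subset V_i$, the function $v\mapsto\log\omega^v(t)$ maps $U'$ into a horizontal strip of height $2\pi/3$. Apply the Schwarz--Pick lemma on complex lines through $v^0$. On $U$, the real part differs from its value at $v^0$ by at most $\frac23\log3$. Therefore
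\begin{equation}\label{harnack}
\tfrac13\leq|\omega^v(t)|/|\omega^{v^0}(t)|\leq3\qquad(v\in U,\ t_+<t\leq t^*).
\end{equation}

\smallskip
\emph{Step 3: moving $v_-$ into a pullback of the horoball.} For $v\in U$ and $t\in(t_+,t^*]$ put
\[
\lambda^v_{m-1}(t)=\omega^v(t),\qquad \lambda_j^v(t)=L_{u_j}(\lambda^v_{j+1}(t))\quad(n\leq j\leq m-2).
\]
These are arcs starting at $t=t^*$. By \eqref{harnack} and \eqref{step} they are well defined, and
\begin{equation}\label{shadow}
|\lambda_j^v(t)-u_jF^{j-n}(\tau(t))|\leq\tfrac1{10}\qquad(n\leq j\leq m-2).
\end{equation}
If $u$ and $s^-$ agree up to index $n+k$, then the contraction of $L_\pm$ gives
\[
|\lambda_n^v(t)-g^v_{\sigma^ns^-}(\tau(t))|\leq2^{-k}.
\]
So $\lambda_n^v\subset N_-$ for large $m$. Moreover, the holomorphic maps
\[
\Theta'(v)=\bigl(f_v^n(v_+)-g^v_{\sigma^ns}(t_+),\ \ f_v^n(v_-)-\lambda_n^v(t^*)\bigr)
\]
converge to $\Theta$ uniformly on $U$ as $m\to\infty$.

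Fix a large $m>1/\eta$, with $R>6M$, and an isolated zero $v\in U$ of $\Theta'$. From now on we work with $f=f_v$. The bracket in \eqref{translated} vanishes, so $S_+:=S^v$ lies in $\phi_+(N_+)$ and ends along $g_s$. The arc $\lambda_0:=\phi_-(\lambda_n)$ starts at $v_-$. Put $\lambda_j=f^j(\lambda_0)$ for $j<n$ as well, so that every $\lambda_j$ has address $(u_j,\dots,u_{m-1})$. We have $f^m(v_-)=S_+(t^*)$, and \eqref{near} gives
\begin{equation}\label{returned}
|f^m(v_-)-v_+|<\eta .
\end{equation}

The arcs $f^k(S_+)$, $k\geq0$, are pairwise disjoint, because $s$ is not eventually periodic. They all lie in the strip $|\Im z|<M$, whereas $\Im z\geq R/6>M$ on $\lambda_{m-1}$. By applying $f^{m-1-j}$ we conclude that
\begin{equation}\label{disjoint}
\lambda_j\cap S_+=\varnothing\qquad(0\leq j\leq m-1).
\end{equation}
By Lemma \ref{branches}, $(S_+,\lambda_0)$ is a taut slit pair. Let $\psi\colon D\to\C$ be its pullback map.

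\smallskip
\emph{Step 4: a new slit from $v_-$.} The whole lift $\Gamma_{m-1}:=\omega^v$ is a simple curve that tends to $\infty$ in both directions and contains $\lambda_{m-1}$. Its ends have addresses $(i)$ and $(-1,s_0,s_1,\dots)$. Both code the point $b_+=x^*-(m-1)\theta$.

We pull this curve back by $\psi$. Let $1\leq j\leq m-1$, and suppose that we have a simple curve $\Gamma_j\supset\lambda_j$ with the following properties: $f^{m-j}$ maps it homeomorphically onto $S_+\setminus\{v_+\}$, and its two ends have addresses that code $x^*-j\theta$.

If $\Gamma_j$ met $S_+$, then $S_+$ would meet $f^{m-j}(S_+)$. If $\Gamma_j$ met $\lambda_0$, then $S_+$ would meet $\lambda_{m-j}$, contrary to \eqref{disjoint}. So $\Gamma_j\subset D$, and we may put $\Gamma_{j-1}=\psi(\Gamma_j)$.

The point $x^*-j\theta$ is interior to $J_{u_{j-1}}$, while the addresses of the two slits code $x_+$ and $x^*$. By Lemmas \ref{order} and \ref{coding}, both ends of $\Gamma_j$ lie in $W_{u_{j-1}}$. By \eqref{access}, $\psi=L_{u_{j-1}}$ on both ends. Hence the ends of $\Gamma_{j-1}$ have addresses that code $x^*-(j-1)\theta$. Also $\psi(\lambda_j)=\lambda_{j-1}$, since these two lifts of $\lambda_j$ agree far out. This completes the induction.

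The point $v_-$ divides $\Gamma_0$ into $\lambda_0$ and a second arc $S_-$. The map $f^{m+n}$ sends $S_-$ homeomorphically onto $g_{\sigma^ns}([t^*,\infty))$, and $S_-$ ends along $g_{u'}$, where
\[
u'=(u_0,\dots,u_{m-2},-1,s_0,s_1,\dots).
\]
By applying $f^m$, we see that $\Gamma_0$ is disjoint from $S_+$ and from $\Gamma_1$.

\smallskip
\emph{Step 5: the pair $(S_+,S_-)$ is taut.} For $j=0,1$, both ends of $\Gamma_j$ lie in $V_{u_j}$. Let $K_j$ be the closed side of $\Gamma_j$ that lies, far out, in this sector. By Lemmas \ref{order} and \ref{coding}, an arc whose address codes a point other than $x^*-j\theta$ cannot end between the two ends of $\Gamma_j$. If such an arc is disjoint from $\Gamma_j$, it is therefore disjoint from $K_j$.

Thus $K_0$ misses $S_+\cup\Gamma_1$, and $K_1$ misses $S_+\cup\Gamma_0$. It follows that $K_0\cap K_1=\varnothing$ and $K_1\subset D$. Far out in $K_1$ we have $\psi=L_{u_0}$. So $\psi(K_1)$ is the closed side of $\Gamma_0$ that lies far out in $V_{u_0}$, which is $K_0$. If $a$ were in $K_0$, then $a=f(a)$ would be in $K_1$ as well. Hence $a\notin K_0$.

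The domain $\C\setminus(K_0\cup S_+)$ is connected, and it contains $a$ and the far parts of the imaginary axis. Choose two leashes in it. They are leashes for both $(S_+,\lambda_0)$ and $(S_+,S_-)$. Since the first pair is taut, so is the second.

\smallskip
\emph{Step 6: back to $X_\theta$.} We claim that $v$ is admissible with addresses $s$ and $u'$, where the data $n,t_+,t_-$ are replaced by $m+n$, $F^m(t_+)$, $t^*$. It remains to check that $v$ is an isolated solution $\tilde v$ of
\[
f_{\tilde v}^{m+n}(\tilde v_+)=g^{\tilde v}_{\sigma^{m+n}s}(F^m(t_+)),\qquad
f_{\tilde v}^{m+n}(\tilde v_-)=g^{\tilde v}_{\sigma^ns}(t^*).
\]
Let $\tilde v$ be a solution close to $v$. Since $f^m_{\tilde v}$ is locally injective, uniformly for $\tilde v$ near $v$, the first equation forces the first component of $\Theta'(\tilde v)$ to vanish. The bracket in \eqref{translated} then vanishes, so $f_{\tilde v}^m(\lambda_n^{\tilde v}(t^*))=g^{\tilde v}_{\sigma^ns}(t^*)$. Local injectivity and the second equation now give $\Theta'(\tilde v)=0$. Hence $\tilde v=v$, which proves the claim.

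Finally, let $x'$ decrease to $x^*$ through values for which $(x_+,x')$ is generic. For this pair, the codes $c(x_+)$ and $c(x')$ converge to $s$ and $u'$. (The entry of $c(x')$ at index $m-1$ is $-1$ because $x'-(m-1)\theta$ lies just after $b_+$.) By Proposition \ref{perturb}, there are points of $X_\theta$ arbitrarily close to $v$. Those close enough still satisfy \eqref{returned}.
\end{proof}

\subsection{Leashing}

We now make periodic rays land at $a$, by tying their tails to $a$ and iterating the pullback map.

\begin{lem}\label{leash}
Let $v$ be admissible with addresses $s^\pm$, and suppose that the sequences $\sigma^js^\e$, for $j\geq0$ and $\e=\pm$, are pairwise distinct. Let $r$ be an address of exact period $q$ such that, for all $k\geq0$,
\begin{equation}\label{compatible}
\sigma^{k+1}r\text{ lies strictly between }s^{-\e}\text{ and }s^{\e},\text{ counterclockwise, for }\e=r_k .
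\end{equation}
Then the arcs $g_{\sigma^kr}$ extend to a cycle of $q$ pairwise disjoint periodic rays landing at $a$.
\end{lem}

\begin{proof}
The arcs $f^j(S_\e)$ tend to $\infty$ uniformly as $j\to\infty$. By comparing sign sequences, we see that they are disjoint from each other and from every $g_{\sigma^kr}$. Their complement
\[
\Omega=\C\setminus\bigcup_{j\geq0}f^j(S_+\cup S_-)\subset D
\]
is therefore a connected hyperbolic domain that contains $a$ and these periodic tails. The complement of $\Omega$ is forward invariant, so $\psi(\Omega)\subset\Omega$. By \eqref{compatible}, Lemma \ref{order} and \eqref{access},
\[
\psi\bigl(g_{\sigma^{k+1}r}(F(t))\bigr)=g_{\sigma^kr}(t)
\]
for large $t$. By uniqueness of lifts, this holds for all $t\geq T$.

Let $\gamma\colon[0,1]\to\Omega$ run through $g_r([T,F^q(T)])$, so that $\psi^q(\gamma(1))=\gamma(0)$. Join $a$ to $\gamma(0)$ by a path in $\Omega$. This leash and the compact arc $\gamma$ lie in a closed hyperbolic ball of $\Omega$ about $a$, and $\psi$ maps this ball into itself. Since $|\psi'(a)|<1$, the map $\psi$ strictly contracts the hyperbolic metric. By compactness it contracts by a uniform factor $\alpha<1$ on the ball. Hence $\psi^j(\gamma)$ lies within distance $O(\alpha^j)$ of $a$.

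For $j\geq1$ and $t\in[0,1]$, set $\gamma(t-j)=\psi^{jq}(\gamma(t))$ and $\gamma(t+j)=f^{jq}(\gamma(t))$. This defines a periodic curve landing at $a$. It is injective, because $f^{jq}(\gamma(t))=\gamma(t+j)$ and $\gamma$ is injective on $[0,\infty)$. The same reasoning applies to its images under $f$. These $q$ rays are pairwise disjoint, since their sign sequences are eventually the $q$ distinct shifts of $r$.
\end{proof}

\begin{prop}\label{wakes}
Let $v^0\in X_\theta$, and fix a neighborhood of $v^0$. If the reduced fraction $p/q$ is close enough to $\theta$, then the neighborhood contains a parameter to which Lemma \ref{leash} applies, for an address $r$ of exact period $q$. The resulting rays have rotation number $-p/q$.
\end{prop}

\begin{proof}
Keep the generic pair $(x_+,x_-)$ of $v^0$, but form codes using $p/q$ in place of $\theta$. The orbit of $x_\e$ never hits $b_{-\e}$, and it first hits $b_\e$ after $q-1$ steps. So $w^\e=c(x_\e)$ is a finite address of length $q$. As $p/q\to\theta$, it agrees with the corresponding address of $v^0$ in more and more entries.

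Choose $y$ whose orbit under rotation by $p/q$ avoids $x_\pm$, and put $r=c(y)$. For large $q$, the points of this orbit that lie in $I_+$ form a nonempty proper cyclic interval of the orbit. Hence $r$ has exact period $q$. Since $y-(k+1)p/q$ is interior to $J_{r_k}$, Lemma \ref{coding}(i) gives \eqref{compatible} with $w^\pm$ in place of $s^\pm$.

Now replace the last quotient $-i$ of $w^\e$ by the infinite sequence of quotients $1,-1,-1,-1,\dots$. This gives an infinite address $\tilde w^\e$, and no address lies strictly between $w^\e$ and $\tilde w^\e$. The address $\tilde w^\e$ is eventually of period two, so it is not a shift of $r$. Hence \eqref{compatible} holds for $\tilde w^\pm$. It then holds for all infinite addresses $s^\pm$ close enough to $\tilde w^\pm$, because it depends on finitely many entries.

Choose such $s^\pm$ with all shifts pairwise distinct, keeping the first $q-1$ entries of $w^\pm$. Proposition \ref{perturb} provides the required parameter. By Lemmas \ref{order} and \ref{coding}, the rays are cyclically ordered like the points $y-kp/q$, which gives the rotation number.
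\end{proof}

\subsection{Proof of Theorems \ref{mainthm} and \ref{mainthm2}}

Let $Y$ be the closure of $X_\theta$ in $\calP$. The conclusion of Proposition \ref{wakes} holds at every point of $Y$, since an open set that meets $Y$ also meets $X_\theta$.

\begin{lem}\label{invisible}
For $v\in Y$, no periodic curve lands at $a_v$.
\end{lem}

\begin{proof}
Suppose that a periodic curve of period $q_0$ does. By Lemma \ref{stable} and Proposition \ref{wakes}, there is a nearby parameter for which two things land at $a$: a periodic curve $\gamma$ of period $q_0$, and a cycle of $q>q_0$ rays as in Lemma \ref{leash}.

Sign sequences on these rays have eventual period exactly $q$, while those on $\gamma$ have eventual period dividing $q_0$. So $\gamma$ misses the rays. It also misses $a$, because its points escape. Thus $\gamma$ lies in one of the $q$ regions into which the rays and $a$ divide the plane.

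Near $a$, the map $f^{q_0}$ is an orientation-preserving homeomorphism that permutes the rays and fixes none of them. It therefore moves the points of each region that are close to $a$ into a different region. This contradicts $f^{q_0}(\gamma(t))=\gamma(t+1)$ as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{mainthm2}]
The space $Y$ is nonempty and locally compact, so Baire's theorem applies to it. For each integer $k\geq1$ and each sign $\e$, consider the following open conditions on $v\in Y$:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2em]
\item $|f_v^m(v_{-\e})-v_\e|<1/k$ for some $m>k$;
\item $|f_v^m(v_\e)|>k$ for some $m$;
\item every periodic point of period at most $k$ in $\overline D(0,k)$ is repelling.
\end{enumerate}

Condition (a) holds on a dense subset of $Y$, by Proposition \ref{return}. Condition (b) holds on all of $X_\theta$, and so does (c). To see the latter, let $P$ be the postsingular set of a parameter in $X_\theta$. It is discrete and consists of escaping points. By Picard's theorem it is a proper subset of $f^{-1}(P)$. So the covering $f\colon\C\setminus f^{-1}(P)\to\C\setminus P$ strictly expands the hyperbolic metric of $\C\setminus P$, and every cycle is repelling.

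All of these conditions therefore hold on a dense $G_\delta$ set $G\subset Y$. Let $v\in G$. Conditions (a) and (b) give part (i) of Theorem \ref{mainthm}. By (c), all periodic points are repelling. An entire function with finitely many singular values has no wandering domains and no Baker domains \cite{EL92}, so the Fatou set is empty. This gives (ii). Part (iii) is Lemma \ref{invisible}, and $|f_v'(a)|$ becomes arbitrarily large when we increase $T$.

The set $G$ is disjoint from $X_\theta$, where both singular values escape. As both sets are dense in $Y$, the space $Y$ has no isolated points. Hence $G$ is uncountable. The approximation property in Theorem \ref{mainthm2} holds throughout $Y$, as noted above.
\end{proof}

\section{Further Discussion}\label{discussion}

It is instructive to see where the rational and transcendental settings differ. In \cite{Smi24}, the length of a leash obeys an inequality $x_{n+1}\leq\alpha x_n+C$. The constant $C$ accounts for the distortion of horoballs, and it is finite because only finitely many covering degrees occur. Over an asymptotic value the covering degree is infinite, and $\psi$ sends points at distance about $e^{-R^2}$ from $v_\e$ out to distance about $R$. Leashes still tighten for each individual map in Lemma \ref{leash}. But Proposition \ref{return} shows that arbitrarily late pullbacks of a horoball still reach the singular values, so the folds that they create never retract uniformly.

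The construction needs two asymptotic values that move independently. In the equation $\Theta'=0$, one of them stays on its tail and supplies a fold, while the other moves into that fold. A single singular value cannot play both parts. Our method therefore says nothing about the exponential family, or about functions with no finite asymptotic value.

We close with two questions. Lemma \ref{invisible} excludes only periodic curves. For $v\in G$, does any curve of escaping points land at $a$, and does the answer depend on the arithmetic of $\theta$? Also, our examples come from Baire's theorem, which gives no metric information. What is the Hausdorff dimension of the set of parameters that satisfy Theorem \ref{mainthm}?

\end{document}
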